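\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widetilde h}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Disjointness of rescalings]{A short proof of disjointness of rescalings for time changes of horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanigowski, Lema\'nczyk and Ulcigrai proved that distinct rescalings of a non-trivial smooth time change of a cocompact horocycle flow are disjoint. We give a short direct proof. A non-product joining would force the mean size of the ergodic integrals of one function to scale linearly with time, whereas this size is unbounded and sublinear. The argument uses neither Ratner's classification of joinings nor the theory of invariant distributions.
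\end{abstract}

\maketitle

\section{Introduction}

Horocycle flows are the model examples of parabolic dynamics. Their nearby orbits separate at polynomial speed, and they do so first in the direction of the flow. Ratner turned this shearing into a classification of joinings, for horocycle flows in \cite{R83} and for their smooth time changes in \cite{R87}. Kanigowski, Lema\'nczyk and Ulcigrai \cite{KLU} later found that a non-trivial time change, run at two different speeds, gives two disjoint flows. This note contains a short proof of that theorem.

\subsection*{Rescalings of time changes}
Let $\Gamma$ be a cocompact lattice in $G=SL(2,\R)$, and let $\mu$ be the Haar probability measure on $M=G/\Gamma$. The matrices
\[
h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
v_t=\begin{pmatrix}1&0\\t&1\end{pmatrix}
\]
act on $M$ from the left, and give the horocycle, geodesic and opposite horocycle flows. A continuous function $\tau>0$ on $M$ defines the \emph{time change}
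\[
\hh_tx=h_{w(t,x)}x,\qquad\text{where}\quad \int_0^{w(t,x)}\tau(h_ux)\,du=t .
\]
This flow preserves the probability measure $\nu$ proportional to $\tau\mu$. A function $f$ is a \emph{coboundary} if there is a measurable $\xi$ such that $\int_0^tf\circ h_u\,du=\xi-\xi\circ h_t$ almost everywhere, for every $t$. We say that $\tau$ is \emph{cohomologous to a constant} if $\tau-\int\tau\,d\mu$ is a coboundary. Two flows are \emph{disjoint} if the product measure is their only joining. We write $W^k$ for the $L^2$ Sobolev space of order $k$ on $M$.

\begin{theorem}\label{main}
Let $\tau\in W^4$ be positive and not cohomologous to a constant. Then the flows $(\hh_{pt})$ and $(\hh_{qt})$ are disjoint for all $p,q>0$ with $p\ne q$.
\end{theorem}

This contains Theorem~1.1 of \cite{KLU}. There $\tau$ lies in $W^6$, has a non-zero component outside the discrete series, and is not a \emph{quasi-coboundary}, which for $\tau$ of mean one means that it is not cohomologous to a constant. The theorem is the input for the M\"obius disjointness of these flows, see \cite{KLU}. We do not discuss the results of that paper on Arnol'd flows.

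Two proofs were known. The one in \cite{KLU} combines a general disjointness criterion, a shearing formula that includes the deviations of ergodic integrals, and the pointwise asymptotics of Bufetov and Forni \cite{BF}. Flaminio and Forni \cite{FF19} then removed the condition on the discrete series; they state their result for $\tau\in W^s$, $s>2$, so Theorem~\ref{main} is not a new statement. Their note is short, but it starts from Ratner's classification of joinings of time changes \cite{R87}. It also needs the solution of the cohomological equation by invariant distributions \cite{FF03} and results of Dolgopyat and Sarig \cite{DS}.

The proof below uses none of these. Apart from the ergodic theorems, it quotes three classical facts: unique ergodicity of $(h_t)$, discreteness of the Casimir spectrum, and the central limit theorem for $(g_t)$.

\subsection*{Strategy of the proof}
Let $X$ be the generator of $(g_t)$ and let $\lambda=q/p>1$. The orbits of $x$ and $g_sx$ shear by a linear term plus, roughly, $s$ times the ergodic integral of $X\tau$. Under a non-product joining the two coordinates must shear equally. Hence the mean size $b(T)$ of the integrals of $X\tau$ up to time $T$ satisfies $b(T)\approx\lambda^{-1}b(\lambda T)$. This is impossible, because $b(T)$ has the order of a power $T^\beta$ with $\beta<1$, up to a logarithmic factor.

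Several ingredients come from earlier work. Obtaining extra invariance from two sheared generic orbits is Ratner's idea \cite{R83,R87}, and Lemma~\ref{shear} is a form of her H-property. Moving one coordinate along the geodesic flow, and playing sublinear deviations against the rescaling, are ideas of \cite{KLU}. The differential equation in Appendix~\ref{appB} is due to Ratner \cite{Rmix} and Burger \cite{Bu}, and we use it as Ravotti does in \cite{Rav}. The link between the Casimir eigenvalue $0$ and the central limit theorem for $(g_t)$ appears in \cite{DS} and in Corso's appendix to \cite{Rav}. The simplification comes from Proposition~\ref{rigid}, which expresses ``equal shear'' as an inequality between an $L^1$ and an $L^2$ norm. With it, the joining never has to be identified, and only the order of magnitude of ergodic integrals matters.

\subsection*{Outline of the paper}
Section~\ref{prelim} fixes notation and states the quoted facts. Proposition~\ref{rigid} is proved in Section~\ref{joinings}, and Theorem~\ref{main} in Section~\ref{conclusion}. The two appendices prove the two auxiliary statements, on shearing and on the growth of horocycle integrals.

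\section{Preliminaries: notation and standard facts}\label{prelim}

\subsection{Flows and ergodic integrals}
Multiplying $\tau$ by a constant only rescales time, so we assume that $\int\tau\,d\mu=1$. By Sobolev embedding, $W^3\subset C^1(M)$ and $\tau\in C^2(M)$. We fix a Riemannian distance on $M$ and use the maximum distance on $M\times M$. The norm of $L^k(\mu)$ is denoted by $\|\cdot\|_k$. The derivatives along $(h_t)$, $(g_t)$, $(v_t)$ are denoted by $U$, $X$, $V$. We have
\begin{equation}\label{renorm}
g_sh_t=h_{e^st}g_s,\qquad g_sv_t=v_{e^{-s}t}g_s .
\end{equation}
The flow $(h_t)$ is uniquely ergodic \cite{Fu}. Hence so is $(\hh_t)$, since multiplication by $\tau$ is a bijection between the finite invariant measures of the two flows.

For a function $\phi$ on $M$ put
\[
S_t\phi(x)=\int_0^t\phi(h_ux)\,du,\qquad
\tS_t\phi(x)=S_{w(t,x)}\phi(x)=\int_0^t\frac\phi\tau(\hh_ux)\,du .
\]
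By \eqref{renorm},
\begin{equation}\label{scale}
S_t(\phi\circ g_s)=e^{-s}(S_{e^st}\phi)\circ g_s .
\end{equation}
If $\sup_{T>0}\|S_T\phi\|_2<\infty$, then $\phi$ is a coboundary. Indeed, the functions $\xi_T=\frac1T\int_0^TS_u\phi\,du$ are bounded in $L^2$ and satisfy $\xi_T-\xi_T\circ h_t=S_t\phi+O(|t|/T)$, so we can take for $\xi$ any weak limit point.

\subsection{The Casimir operator}\label{casimir}
The Casimir operator is
\[
\square=-X^2-\tfrac12(UV+VU)=-X^2-X-UV .
\]
The space of complex $L^2$ functions of mean zero is the orthogonal sum of its eigenspaces $H_\omega$. These are closed and $G$-invariant, and the eigenvalues $\omega$ are real and have no finite accumulation point (see \cite[Chapter~2]{Bump}). The projections $\phi\mapsto\phi_\omega$ commute with $G$. Hence they commute with $U,X,V,S_t$ and preserve each $W^k$. They also preserve real functions.

\subsection{The central limit theorem}
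The geodesic flow is a transitive Anosov flow preserving $\mu$, so the following holds.

\begin{theorem}[Ratner \cite{Rclt}; see also \cite{MT}]\label{clt}
Let $\psi\in C^1(M)$ be real with mean zero, and let $Y_\sigma=\int_0^\sigma\psi\circ g_u\,du$. Either $\sup_{\sigma>0}\|Y_\sigma\|_2<\infty$, or, as $\sigma\to\infty$, the ratio $\|Y_\sigma\|_2^2/\sigma$ has a finite positive limit and $Y_\sigma/\sqrt\sigma$ converges in law to a non-degenerate Gaussian.
\end{theorem}

\subsection{The Ratner property}
The next lemma follows from one matrix identity and unique ergodicity. Its proof is in Appendix~\ref{appA}.

\begin{lemma}\label{shear}
For every $\eps>0$ there is $\delta>0$ with the following property. If $\dist(y,y')<\delta$, then there is a polynomial $P(t)=at+bt^2$ such that
\[
\dist(\hh_ty',\hh_{t+P(t)}y)<\eps\qquad\text{for all $t\ge0$ with }|a|t+|b|t^2\le1 .
\]
\end{lemma}

\section{Joinings and relative shear}\label{joinings}

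Fix $\lambda>1$, and consider on $M\times M$ the commuting flows
\[
\Phi_t(x,y)=(\hh_{\lambda t}x,\hh_ty),\qquad \Psi_d(x,y)=(x,\hh_dy).
\]
By unique ergodicity, both marginals of a $\Phi$-invariant probability measure are equal to $\nu$. We let $g_s$ act diagonally on $M\times M$.

\subsection{The relative shear}
For $0<s\le1$ put $\tau_s=e^s(\tau\circ g_s-\tau)$. Let $w=w(t,x)$. By \eqref{renorm}, $g_s\hh_tx=h_{e^sw}g_sx$. By \eqref{scale}, the flow $\hh$ reaches this point from $g_sx$ at time $e^sS_w(\tau\circ g_s)(x)=e^st+\tS_t\tau_s(x)$. Applying this in both coordinates of $z=(x,y)$ gives the exact formula
\begin{equation}\label{exact}
g_s\Phi_tz=\Psi_{D_t(z)}\Phi_{t'}g_sz ,
\end{equation}
where
\[
t'=e^st+\lambda^{-1}\tS_{\lambda t}\tau_s(x),\qquad
D_t(z)=\tS_t\tau_s(y)-\lambda^{-1}\tS_{\lambda t}\tau_s(x).
\]
Here $dt'/dt=1+O(s)$. The \emph{relative shear} $D$, which depends on $s$, is a cocycle:
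\[
D_{t+u}(z)=D_t(z)+D_u(\Phi_tz).
\]
Given a $\Phi$-invariant probability measure $\rho$ and $k\in\{1,2\}$, we set
\[
\|D\|_{k,T}=\Big(\frac1T\int_0^T\!\!\int|D_t|^k\,d\rho\,dt\Big)^{1/k}.
\]

\subsection{The main inequality}
Suppose that $\rho$ is ergodic and is not the product measure. We will approximate $g_sz$ by a generic point $z'$ with the same first coordinate. The orbit of $z'$ is displaced from that of $z$ by $\Psi_{P-D}$, where $P$ is a polynomial. Since $\rho$ is not $\Psi$-invariant, $D$ has to follow $P$. If $D$ stays small up to time $LT$, then $P$ stays bounded up to that time. So $P$, and with it $D$, is of size $1/L$ up to time $T$. The precise statement is as follows.

\begin{proposition}\label{rigid}
Let $\rho\ne\nu\otimes\nu$ be an ergodic $\Phi$-invariant probability measure, and let $0<\eps<1/8$. There is $\kappa>0$ such that for every $L\ge1$ there is $s_0>0$ with the following property. If $0<s<s_0$, $T>0$ and $\|D\|_{1,2LT}\le\kappa$, then
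\[
\|D\|_{1,T}\le\frac1L+3\sqrt\eps\,\|D\|_{2,T}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: generic points.}
If $\rho$ were invariant under every $\Psi_d$, unique ergodicity of $(\hh_t)$ would give $\rho=\nu\otimes\nu$. So the closed subgroup $\{d:(\Psi_d)_*\rho=\rho\}$ of $\R$ is discrete. Choose $\ell\in(0,1/2]$ such that $(\Psi_d)_*\rho\ne\rho$ for $0<|d|\le2\ell$, and put
\[
\theta=\ell/400,\qquad \kappa=\theta\eps^2/2,\qquad \eta=\min(\theta,1/(2L)).
\]
Let $K$ be a compact set of $\rho$-generic points for $\Phi$, with $\rho(K)\ge1-\eps^2$. The points of $\Psi_dK$ are generic for $(\Psi_d)_*\rho$. Therefore the compact sets $K$ and $\bigcup_{\eta\le|d|\le2\ell}\Psi_dK$ are disjoint. Let $\eps'>0$ be their distance. Then
\begin{equation}\label{gap}
z_1,z_2\in K,\quad |d|\le2\ell,\quad \dist(z_2,\Psi_dz_1)<\eps'\quad\Longrightarrow\quad|d|<\eta .
\end{equation}
Let $\delta$ be given by Lemma~\ref{shear} for $\eps'/2$. From now on $s$ is small in terms of these choices, none of which depends on $T$.

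\smallskip
\emph{Step 2: good points.}
For a closed set $A\subset M\times M$, let $A^*$ be the set of points $z$ such that
\[
|\{t\in[0,R]:\Phi_tz\notin A\}|\le\eps R\qquad\text{for every }R>0 .
\]
The set $A^*$ is contained in $A$, and it is closed by Fatou's lemma. By the maximal ergodic theorem, $\rho(A)\ge1-\eps^2$ implies $\rho(A^*)\ge1-\eps$.

We apply this to $K$ and to
\[
A=\{N\le\theta\},\qquad\text{where}\quad N(z)=\frac1{LT}\int_0^{2LT}|D_u(z)|\,du .
\]
Since $\int N\,d\rho\le2\kappa$, we have $\rho(A)\ge1-\eps^2$. Averaging $D_t(z)=D_{t+u}(z)-D_u(\Phi_tz)$ over $u\in[0,LT]$ gives
\begin{equation}\label{N}
|D_t(z)|\le N(z)+N(\Phi_tz)\qquad\text{for }0\le t\le LT .
\end{equation}

A \emph{partner} of $z=(x,y)\in K^*$ is a point $z'=(g_sx,y')\in K^*$ with $\dist(g_sy,y')<\delta$. Cover $M$ by finitely many closed sets $C_i$ of diameter less than $\delta/2$. Let $M_i$ be the projection of the compact set $K^*\cap(M\times C_i)$ to the first coordinate. For small $s$, a point $(x,y)\in K^*\cap(M\times C_i)$ has a partner as soon as $g_sx\in M_i$. Moreover $\nu(M_i\setminus g_{-s}M_i)\to0$ as $s\to0$, by continuity of translations in $L^1$. Hence, for small $s$, there is a measurable set $Z\subset K^*\cap A^*$ with $\rho(Z)\ge1-3\eps$, all of whose points have partners.

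\smallskip
\emph{Step 3: the shear follows a polynomial.}
Fix $z=(x,y)\in Z$ and a partner $z'=(g_sx,y')$. Let $P(t)=at+bt^2$ be given by Lemma~\ref{shear} for the pair $g_sy,y'$. Call $t\ge0$ \emph{good} if $\Phi_tz\in K\cap A$ and $\Phi_{t'}z'\in K$. Since $dt'/dt=1+O(s)$, the good times fill a proportion at least $1-4\eps$ of every interval $[0,R]$.

Let $R$ be the largest number in $(0,LT]$ with $|a|R+|b|R^2\le\ell$, and let $t\le R$ be good. Then $|P(t)|\le\ell$, and $|D_t(z)|\le2\theta\le\ell$ by \eqref{N}. Since $t'=t(1+O(s))$, we also have $|a|t'+|b|t'^2\le1$ and $P(t')=P(t)+O(s)$. By Lemma~\ref{shear} and \eqref{exact}, the point $\Phi_{t'}z'$ is within $\eps'/2$ of
\[
\Psi_{P(t')}\Phi_{t'}g_sz=\Psi_{P(t')-D_t(z)}\,g_s\Phi_tz .
\]
This last point is within $O(s)$ of $\Psi_{P(t)-D_t(z)}\Phi_tz$. For small $s$, \eqref{gap} therefore gives
\begin{equation}\label{follow}
|P(t)-D_t(z)|<\eta\qquad\text{for every good }t\le R .
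\end{equation}

In particular $|P|\le3\theta$ on at least half of $[0,R]$. Choose two such times $t_1,t_2\ge R/5$ that are at least $R/5$ apart. From $|a+bt_i|\le15\theta/R$ we get $|b|R^2\le150\theta$ and $|a|R\le165\theta$. Thus $|a|R+|b|R^2<\ell$, and maximality forces $R=LT$. It follows that $|P|\le\ell/L$ on $[0,T]$. By \eqref{follow}, $|D_t(z)|\le1/L$ for every good $t\le T$.

We have shown that $|D_t(z)|\le1/L$ outside a subset of $(M\times M)\times[0,T]$ of normalized measure at most $3\eps+4\eps$. The Cauchy--Schwarz inequality on that subset completes the proof.
\end{proof}

\section{Disjointness of rescalings (proof of Theorem~\ref{main})}\label{conclusion}

\subsection{Growth of ergodic integrals}
The second ingredient concerns the horocycle flow alone. It is proved in Appendix~\ref{appB}.

\begin{proposition}\label{growth}
Let $f\in W^4$ be real, of mean zero, and not a coboundary. There is an unbounded function $B(T)=(T+2)^\beta\log^j(T+2)$, with $0\le\beta<1$ and $j\ge0$, such that
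\[
\sup_{T>0}\frac{\|S_T(Xf)\|_2+\|S_T(X^2f)\|_2}{B(T)}<\infty
\qquad\text{and}\qquad
\limsup_{T\to\infty}\frac{\|S_T(Xf)\|_1}{B(T)}>0 .
\]
\end{proposition}

Note that $B$ is increasing and that $B(cT)/B(T)\to c^\beta$ for every $c>0$.

\subsection{Proof of Theorem~\ref{main}}
Let $B$ be given by Proposition~\ref{growth} for $f=\tau-1$, and put $F=X\tau$. We first transfer the bounds to the time change. Define the seminorms
\[
[\phi]_{k,T}=\Big(\frac1T\int_0^T\!\!\int_M|\tS_t\phi|^k\,d\nu\,dt\Big)^{1/k}.
\]
Take $C$ with $C^{-1}\le\tau\le C$. The substitution $u=w(t,x)$ gives
\[
\frac1{C^2T}\int_0^{T/C}\|S_u\phi\|_1\,du\le[\phi]_{1,T}\le[\phi]_{2,T}\le C^2\sup_{0\le u\le CT}\|S_u\phi\|_2 .
\]
Averaging $\|S_R\phi\|_1\le\|S_u\phi\|_1+\|S_{R-u}\phi\|_1$ over $u\in[0,R]$, with $R=T/C$, shows that the left-hand side is at least $\|S_{T/C}\phi\|_1/(2C^3)$. Consequently
\begin{equation}\label{m}
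m:=\limsup_{T\to\infty}\frac{[F]_{1,T}}{B(T)}\in(0,\infty).
\end{equation}
Taylor's formula reads $\tau\circ g_s-\tau=sF+\int_0^s(s-u)\,(XF)\circ g_u\,du$. Together with \eqref{scale} and Proposition~\ref{growth}, it gives
\begin{equation}\label{taylor}
[\tau_s-sF]_{2,T}=O(s^2B(T)),\qquad[\tau_s]_{2,T}=O(sB(T)),
\end{equation}
uniformly in $0<s\le1$ and $T>0$.

We may assume that $\lambda=q/p>1$. The joinings of $(\hh_{qt})$ and $(\hh_{pt})$ are the $\Phi$-invariant probability measures. If the theorem fails, ergodic decomposition provides an ergodic one, $\rho\ne\nu\otimes\nu$. Its marginals are $\nu$, so the definition of $D$ and \eqref{taylor} give
\begin{equation}\label{triangle}
[\tau_s]_{1,T}\le\lambda^{-1}[\tau_s]_{1,\lambda T}+\|D\|_{1,T},\qquad
\|D\|_{1,T}\le\|D\|_{2,T}\le C_1sB(T),
\end{equation}
with $C_1$ independent of $s$ and $T$.

Fix $\eps$, take $\kappa$ from Proposition~\ref{rigid}, and fix $L$. Choose
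\[
s=s(T)=\frac{\kappa}{C_1B(2LT)} .
\]
Then $\|D\|_{1,2LT}\le\kappa$, and $s\to0$ as $T\to\infty$. So Proposition~\ref{rigid} applies for large $T$. Combining it with \eqref{taylor} and \eqref{triangle}, and dividing by $sB(T)$, we obtain
\[
\frac{[F]_{1,T}}{B(T)}\le\frac{[F]_{1,\lambda T}}{\lambda B(T)}+\frac{C_1B(2LT)}{\kappa LB(T)}+3C_1\sqrt\eps+O(s).
\]
Letting $T\to\infty$ yields
\[
m\le\lambda^{\beta-1}m+2C_1\kappa^{-1}L^{\beta-1}+3C_1\sqrt\eps .
\]
Now let $L\to\infty$ and then $\eps\to0$. We get $m\le\lambda^{\beta-1}m$. Since $\lambda>1$ and $\beta<1$, this contradicts \eqref{m}.\qed

\appendix

\section{Shearing for time changes (proof of Lemma~\ref{shear})}\label{appA}

Put $\gamma(\alpha,r)=\left(\begin{smallmatrix}(1-\alpha)^{-1}&0\\ r&1-\alpha\end{smallmatrix}\right)$. Multiplying matrices gives
\begin{equation}\label{matrix}
h_{\chi(u)}\gamma(\alpha,r)=\gamma(\alpha+ru,r)h_u,\qquad
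\chi(u)=\frac u{(1-\alpha)(1-\alpha-ru)},
\end{equation}
and $\chi'(u)=(1-\alpha-ru)^{-2}$. Since $\tau\in C^2$, for small $\alpha$ and $r$ we have
\begin{equation}\label{expand}
(1-\alpha)^{-2}\tau(\gamma(\alpha,r)x)=\tau(x)+2\alpha(\tau+X\tau)(x)+O(\alpha^2+|r|).
\end{equation}

If $\dist(y,y')<\delta$, write $y'=h_c\gamma(\alpha,r)y$ with $c,\alpha,r=O(\delta)$, and take $P(t)=-2\alpha t-rt^2$. Let $t\ge0$ satisfy $2|\alpha|t+|r|t^2\le1$. Put $w=w(t,y)$ and $\Delta=|\alpha|+|r|w$. As $w=O(t)$, we have $\Delta w=O(1)$ and $\Delta=O(\sqrt\delta)$.

By \eqref{matrix}, the point $h_{\chi(w)}\gamma(\alpha,r)y$ is within $O(\sqrt\delta)$ of $h_wy=\hh_ty$. This point is $\hh_{t^*}y'$, where, by \eqref{matrix} and \eqref{expand},
\begin{align*}
t^*&=\int_0^w\tau\big(\gamma(\alpha+ru,r)h_uy\big)\chi'(u)\,du+O(\delta)\\
&=t+2\int_0^w(\alpha+ru)(\tau+X\tau)(h_uy)\,du+O(\sqrt\delta).
\end{align*}
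By unique ergodicity, for every $\eta>0$ there is $C_\eta\ge1$ such that $|S_u\tau-u|+|S_u(X\tau)|\le\eta u+C_\eta$ on $M$ for all $u\ge0$. In particular $|t-w|\le\eta w+C_\eta$. Integrating by parts, and then replacing $w$ by $t$, we find
\[
t^*=t+2\alpha w+rw^2+O\big(\Delta(\eta w+C_\eta)+\sqrt\delta\big)=t-P(t)+O(\eta+C_\eta\sqrt\delta).
\]
Since $|P(t)|\le1$, the point $\hh_ty'=\hh_{t-t^*}(\hh_{t^*}y')$ is within $O(\eta+C_\eta\sqrt\delta)$ of $\hh_{P(t)}\hh_ty$. It remains to choose first $\eta$ and then $\delta$ small.\qed

\section{Size of horocycle integrals (proof of Proposition~\ref{growth})}\label{appB}

In this appendix $O(\cdot)$ refers to the $L^2$ norm, and $\partial=d/d\sigma$. For $\sigma\in\R$ set
\[
J_\phi(\sigma)=(S_{e^\sigma}\phi)\circ g_\sigma=e^\sigma\int_0^1\phi\circ g_\sigma\circ h_t\,dt .
\]
Then $\|S_T\phi\|_k=\|J_\phi(\log T)\|_k$, and $J_{X\phi}=(\partial-1)J_\phi$ for $\phi\in W^1$. If $\phi\in H_\omega\cap W^2$, then $(X^2+X+\omega)\phi=-UV\phi$. Hence the curve $J=J_\phi$ in $H_\omega$ satisfies
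\begin{equation}\label{ode}
J''-J'+\omega J=E,\qquad E(\sigma)=(V\phi)\circ g_\sigma-(V\phi)\circ g_\sigma\circ h_1 .
\end{equation}
We have $\|E(\sigma)\|_2\le2\|V\phi\|_2$, and the characteristic roots are $z_\pm=\frac12\pm\sqrt{\frac14-\omega}$.

\subsection*{Non-zero eigenvalues}
If $\re z\ne0$, the operator $\partial-z$ has an inverse of norm at most $1/|\re z|$ on bounded continuous curves $\R\to H_\omega$, given by convolution with a one-sided exponential. By discreteness of the spectrum, $|\re z_+\re z_-|$ is bounded below over all eigenvalues $\omega\ne0$. So \eqref{ode} has a bounded solution with bounded derivative. Subtracting it from $J_\phi$ leaves a solution $Q_\phi$ of the homogeneous equation, and
\begin{equation}\label{Q}
\|J_\phi(\sigma)-Q_\phi(\sigma)\|_2\le C\|V\phi\|_2,
\end{equation}
with $C$ independent of $\omega$ and $\sigma$. If $\phi\in W^3$, then
\begin{equation}\label{QX}
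Q_{X\phi}=(\partial-1)Q_\phi ,
\end{equation}
because the difference is a homogeneous solution that is bounded on $\R$.

If $\omega<0$, then $z_-<0$ and $z_+>1$. Since $Q_\phi=O(1+e^\sigma)$ on $\R$, we get $Q_\phi=0$.

If $\omega>0$, then $Q_\phi$ is a sum of at most two terms $\sigma^je^{z\sigma}\xi$, with $\xi\in H_\omega$ and $0<\re z<1$. Here $j=0$, except that $j=1$ is possible when $\omega=1/4$.

If $\omega>1/4$, then $\re z_\pm=1/2$, and $k=\sqrt{\omega-1/4}$ is bounded below. Variation of constants in \eqref{ode}, starting from $\sigma=0$ and with kernel $e^{\sigma/2}\sin(k\sigma)/k$, gives
\begin{equation}\label{principal}
\|J_\phi(\sigma)\|_2\le Ce^{\sigma/2}\big(\|\phi\|_2+\|X\phi\|_2+\|V\phi\|_2\big)\qquad(\sigma\ge0),
\end{equation}
again with $C$ independent of $\omega$.

\subsection*{The eigenvalue zero}
For $\phi\in H_0\cap W^2$, the mean ergodic theorem gives $J'=J_\phi+J_{X\phi}=o(e^\sigma)$ as $\sigma\to\infty$. Since $(e^{-\sigma}J')'=e^{-\sigma}E$, it follows that $J'(\sigma)=-\int_0^\infty e^{-u}E(\sigma+u)\,du$ is bounded. Thus $J_{X\phi}=-J_\phi+O(1)$. Integrating \eqref{ode} from $0$ to $\sigma$ gives $J_\phi=-\int_0^\sigma E+O(1)$. We apply these facts to the component $f_0$ of $f$, and to $Xf_0$. For $\sigma\ge0$ and $i=0,1,2$ they give
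\begin{equation}\label{zero}
J_{X^if_0}(\sigma)=(-1)^i(Y_\sigma\circ h_1-Y_\sigma)+O(1),\qquad Y_\sigma=\int_0^\sigma\psi\circ g_u\,du,
\end{equation}
where $\psi=Vf_0\in W^3\subset C^1(M)$. The function $\psi$ is real and has mean zero, so $\|Y_\sigma\|_2=O(1+\sqrt\sigma)$ by Theorem~\ref{clt}.

\subsection*{Case 1: $Q_{f_\omega}\ne0$ for some $\omega>0$}
Only finitely many eigenvalues lie in $(0,1/4]$. So among the non-zero terms $\sigma^je^{z\sigma}\xi$ of all the $Q_{f_\omega}$ there is one of fastest growth. Fix it, put $\beta=\re z\in(0,1)$, and define $B$ by these $\beta$ and $j$.

For the upper bound, use orthogonality:
\[
\|J_{X^if}\|_2^2=\sum_\omega\|J_{X^if_\omega}\|_2^2,\qquad i=1,2.
\]
The eigenvalue $0$ is handled by \eqref{zero}, and the other eigenvalues $\omega\le1/4$ by \eqref{Q} and \eqref{QX}. For $\omega>1/4$ we use \eqref{principal} if $\beta\ge1/2$. If $\beta<1/2$, all the corresponding $Q_{f_\omega}$ vanish, and we use \eqref{Q} and \eqref{QX} again. The sums converge because $X^if\in W^1$. Hence $J_{X^if}=O(\sigma^je^{\beta\sigma})$ as $\sigma\to\infty$.

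For the lower bound, let $H_\omega$ contain the chosen vector $\xi$. Smooth vectors are dense in $H_\omega$, so there is a bounded function $\zeta\in H_\omega$ with $\langle\xi,\zeta\rangle\ne0$. Then
\[
\langle J_{Xf}(\sigma),\zeta\rangle=(\partial-1)\langle Q_{f_\omega}(\sigma),\zeta\rangle+O(1).
\]
The main term is an exponential polynomial in which $\sigma^je^{z\sigma}$ has the non-zero coefficient $(z-1)\langle\xi,\zeta\rangle$. So it is not $o(\sigma^je^{\beta\sigma})$. As $\zeta$ is bounded, neither is $\|J_{Xf}(\sigma)\|_1$.

\subsection*{Case 2: $Q_{f_\omega}=0$ for all $\omega>0$}
By \eqref{Q}, \eqref{QX} and orthogonality, \eqref{zero} holds with $J_{X^if}$ on the left. Since $f$ is not a coboundary, $J_f$ is unbounded in $L^2$, and hence so is $Y_\sigma$. The second alternative of Theorem~\ref{clt} therefore holds, and it implies
\begin{equation}\label{gauss}
\liminf_{\sigma\to\infty}\|Y_\sigma\|_1/\sqrt\sigma>0 .
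\end{equation}
Take $\beta=0$ and $j=1/2$. The upper bound follows from \eqref{zero}.

Suppose that the lower bound fails. By \eqref{zero}, the subgroup
\[
\{g\in G:\|Y_\sigma\circ g-Y_\sigma\|_1=o(\sqrt\sigma)\}
\]
then contains $h_1$. It also contains every $g_s$ and every $v_r$, because
\[
|Y_\sigma\circ g_s-Y_\sigma|\le2|s|\,\|\psi\|_\infty,\qquad
|Y_\sigma\circ v_r-Y_\sigma|\le\int_0^\infty e^{-u}|r|\,\|V\psi\|_\infty\,du ,
\]
the latter by \eqref{renorm}. These elements generate $G$, so the subgroup is $G$.

Let $\mathcal F\subset G$ be a bounded fundamental domain for $\Gamma$, of Haar measure one, and let $\Omega$ be the closure of $\mathcal F\mathcal F^{-1}$. For every $x\in M$, the map $g\mapsto gx$ sends Haar measure on $\Omega$ to a measure that dominates $\mu$. Since $Y_\sigma$ has mean zero, $|Y_\sigma(x)|\le\int_\Omega|Y_\sigma(gx)-Y_\sigma(x)|\,dg$. Integrating in $x$ and using dominated convergence, we get
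\[
\|Y_\sigma\|_1\le\int_\Omega\|Y_\sigma\circ g-Y_\sigma\|_1\,dg=o(\sqrt\sigma).
\]
This contradicts \eqref{gauss}.\qed

\end{document}
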